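# Condensation energy of spin mediated superconductors with full feedback – exact results at all couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the condensation energy $E_c$ of the spin-fermion model in the Eliashberg approximation, keeping the full feedback of pairing on the spin propagator. We express $E_c$ as the minimum of one cutoff-independent functional of the gap, and prove that the minimum is attained at every coupling $\lambda$ and temperature. We then prove that pairing lowers the polarization operator at every nonzero Matsubara frequency. It follows that $|E_c|$ increases strictly with $\lambda$, and that the kinetic energy *increases* upon pairing, by more than $|E_c|$. At $T=0$ the electronic and spin parts of $E_c$ are exactly $-E_c$ and $2E_c$, and $E_c$ approaches a finite value at the magnetic critical point with a correction of order $\ln\lambda/\lambda^2$. These results correct the numerical findings of Haslinger and Chubukov that $|E_c|$ has a maximum and that the kinetic energy is lowered at strong coupling.

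## I. Introduction

The condensation energy is the most direct thermodynamic measure of pairing. In BCS theory it equals $-N_f\Delta^2/2$ at $T=0$, where $N_f$ is the density of states per spin, and the kinetic energy of the fermions rises when they pair. In underdoped cuprates, $|E_c|$ falls while the gap grows [1]. This has prompted proposals that $E_c$ comes from the spin fluctuations [2], or from a lowering of the kinetic energy [3].

Haslinger and Chubukov (HC) [4] examined both ideas in the spin-fermion model. They stressed that pairing changes the boson which causes it, and added a bosonic term to the electronic formula for $E_c$. Each term diverges, and their relative weight was fixed numerically. HC found that $|E_c|$ levels off near $\lambda\approx2$ and then decreases, and that the kinetic energy change becomes negative at large $\lambda$.

Later exact work has mainly concerned a *fixed* interaction. The free energy is then a functional of the gap alone [5], equivalent to a classical spin chain [6]. Existence and uniqueness of its minimizer at $T>0$ were recently proved by convexity; see Rens [7] and the concurrent work cited there. That proof needs a prescribed interaction that decreases with frequency, so it does not cover feedback. Free energies with a dynamical boson were considered for the hot-spot model [8] and for the normal state [9]. Model calculations of the optical integral with a resonance mode gave the BCS sign [10]. To our knowledge, neither the trend of $E_c$ nor the sign of the kinetic energy has been established for the self-consistent equations.

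In this paper we settle both questions for the equations of HC. We show that:

1. $E_c$ is given by the finite variational formula (9), with no matching parameter.
2. $|E_c|$ is strictly increasing in $\lambda$ throughout the superconducting phase, Eq. (22).
3. The kinetic energy change is $d(\lambda|E_c|)/d\lambda>|E_c|$, Eq. (26).
4. At $T=0$, the electronic and spin parts are $-E_c$ and $2E_c$, Eq. (20), and the strong coupling limit obeys Eqs. (24) and (25).

We first recall the theory with a fixed boson, then include the feedback and find the equilibrium state. The main step is an inequality for the polarization operator, from which the signs follow.

## II. Superconductors with a fixed boson

Let $\Sigma$ be the self-energy and $\Phi$ the pairing vertex. Put $\tilde\Sigma=\omega+\Sigma$ and $R=(\tilde\Sigma^2+|\Phi|^2)^{1/2}$, and introduce the unit vector
$$\mathbf S(\omega)=(c,s)=(\tilde\Sigma,\Phi)/R .$$
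The gap is $\Delta=\omega s/c$. The normal state has $s=0$ and $c=\sigma\equiv\operatorname{sgn}\omega$. We write $\eta=\sigma-c$ and denote bosonic Matsubara sums by
$$\langle f\rangle=\pi T\sum_\Omega f(\Omega)\ \xrightarrow{\,T=0\,}\ \frac12\int_{-\infty}^\infty f\,d\Omega .$$
For an even interaction $K(\Omega)$, the Eliashberg equations are
$$\Sigma(\omega)=\langle K(\Omega)\,c(\omega+\Omega)\rangle,\qquad \Phi(\omega)=\langle K(\Omega)\,s(\omega+\Omega)\rangle, \tag{1}$$
with the sums taken symmetrically in $\Omega$. Define
$$A=2\pi T\sum_\omega(|\omega|-\omega c),\qquad P(\Omega)=\pi T\sum_\omega\big[1-\mathbf S(\omega)\cdot\mathbf S(\omega+\Omega)\big]. \tag{2}$$
In the normal state $A=0$ and $P=|\Omega|$. If $K$ is unaffected by pairing, the condensation energy is [5,6]
$$E_c/N_f=A+\langle K\,(P-|\Omega|)\rangle . \tag{3}$$

We consider even-frequency states: $c$ is real and odd, $s$ is even and may be complex, and $A<\infty$. At $T>0$ we extend $\mathbf S$ to a step function, constant on the interval of length $2\pi T$ around each Matsubara frequency. Then at any temperature
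$$A=2\int_0^\infty\omega\eta\,d\omega,\qquad P(\Omega)=\frac14\int|\mathbf S(\omega+\Omega)-\mathbf S(\omega)|^2d\omega .$$
Substituting $c=\sigma-\eta$ gives, for $\Omega\ge0$,
$$P(\Omega)-\Omega=2\int_\Omega^\infty\eta\,d\omega-\frac12\,\eta\star\eta-\frac12\operatorname{Re}\,s\star s , \tag{4}$$
where $(f\star f)(\Omega)=\int f(\omega)\overline{f(\omega+\Omega)}\,d\omega$.

## III. Magnetic superconductors

### A. The thermodynamic potential

In the spin-fermion model $P$ is the polarization operator, and it enters the interaction:
$$K(\Omega)=V\big(r+P(\Omega)\big),\qquad V(x)=\frac12\sqrt{\frac{\bar\omega}{x}},\qquad r\equiv\omega_{sf}=\frac{\bar\omega}{4\lambda^2}. \tag{5}$$
With $\Pi=-P/r$, Eqs. (1), (2) and (5) are exactly the equations of HC. The mass $r$ scales as $\xi^{-2}$, where $\xi$ is the magnetic correlation length. Like HC, we vary $\lambda$ at fixed $\bar\omega$ and $N_f$, and use the same $r$ in both states. We write $K_N=V(r+|\Omega|)$.

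It costs nothing to allow a more general boson:
$$V(x)=\int_0^\infty\frac{\rho(dy)}{x+y}\le\frac{\kappa}{\sqrt x},\qquad U(x)=\int_0^xV(x')\,dx' . \tag{6}$$
Here $\rho$ is a nonzero positive distribution of bosonic energies $y\propto(\mathbf q-\mathbf Q)^2$, and $\kappa$ is a constant. Every such $V$ is positive, decreasing and convex, with $x|V'|\le V$ and $x^2V''\le2V$. Equation (5) corresponds to $\rho(dy)=\sqrt{\bar\omega}\,dy/(2\pi\sqrt y)$, which is the integral over one component of $\mathbf q$. Integration over both components gives a flat $\rho$ with a cutoff, which also obeys (6). Only Secs. IV B and V and Appendix B use the specific form (5).

After integration over the fermionic energy, the Luttinger–Ward–Eliashberg functional [11] is
$$\frac{F_{LW}}{N_f}=-2\pi T\sum_\omega(R-\Sigma c-\Phi s)+\Big\langle\int\rho(dy)\Big[\ln(r+y+p)-\frac{p}{r+y+p}\Big]\Big\rangle+\langle V(r+p)P\rangle . \tag{7}$$
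The boson self-energy $p(\Omega)$ is an independent variable here, $\Phi$ is taken real, and the static part of the bubble is included in $r$. Variation over $\Sigma$ and $\Phi$ gives Eq. (1) with $K=V(r+p)$. Variation over $p$ gives $V'(r+p)(P-p)=0$, that is, $p=P$.

The last step requires the *same* weight $\rho$ in the second and third terms. HC used a flat weight in the bosonic term and the weight $y^{-1/2}$ in the self-energy. Their sum is therefore not stationary on their solution, and it contains a second density of states that had to be matched numerically. With a common weight there is nothing to match.

The first bracket in (7) equals $\omega c$. At $p=P$, the two terms proportional to $V$ cancel, as they do in the normal state [9]. Subtracting the normal state leaves $N_f\mathcal F$, where
$$\mathcal F=A+B,\qquad B=\big\langle U(r+P)-U(r+|\Omega|)\big\rangle . \tag{8}$$
We show below that the minimum of $\mathcal F$ is attained on a solution of the Eliashberg equations, which is therefore the solution of lowest free energy. For the spin-fermion model this gives
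$$\boxed{E_c=N_f\min_{\mathbf S}\Big\{2\pi T\sum_\omega(|\omega|-\omega c)+\pi T\sqrt{\bar\omega}\sum_\Omega\Big[\sqrt{\omega_{sf}+P(\Omega)}-\sqrt{\omega_{sf}+|\Omega|}\Big]\Big\}.} \tag{9}$$
Linearizing in $P-|\Omega|$ returns Eq. (3) with $K=K_N$. Since $U$ is concave, $B\le\langle K_N(P-|\Omega|)\rangle$, so the feedback can only increase $|E_c|$.

### B. The absence of divergences

Let $u=(|s|^2+\eta^2)^{1/2}=(2|\eta|)^{1/2}\le2$, so that $A=\int_0^\infty\omega u^2d\omega$. Equation (4) gives
$$|P(\Omega)-\Omega|\le\frac12\,u\star u+\int_\Omega^\infty u^2d\omega . \tag{10}$$
The symmetric decreasing rearrangement $u^*$ of $u$ satisfies $\omega^2u^*(\omega)^2/2\le A$. Hence
$$u^*\le\bar u\equiv\min\big(2,\sqrt{2A}/|\omega|\big).$$

We use the Riesz inequality [12]: for nonnegative functions vanishing at infinity, $\iint f(x)g(x-y)h(y)\,dx\,dy$ does not decrease when all three are replaced by their symmetric decreasing rearrangements.

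Multiply (10) by $\Omega^{-1/2}$ and integrate over $\Omega>0$. In the first term we may replace $u$ by $\bar u$. The result converges because $\bar u\star\bar u=O(\ln\Omega/\Omega)$, and by scaling it is proportional to $A^{3/4}$. The second term gives $2\int_0^\infty\omega^{1/2}u^2\le2A^{1/2}(\int_0^\infty\bar u^2)^{1/2}$, which is also proportional to $A^{3/4}$. At $T>0$, $P-\Omega$ is linear between Matsubara frequencies and vanishes at $\Omega=0$, so the corresponding sum is at most a constant times the integral.

Finally, (6) gives $|U(r+P)-U(r+\Omega)|\le2\kappa|P-\Omega|/\sqrt\Omega$. Thus $B$ converges absolutely, and
$$\mathcal F\ge A-\beta\kappa A^{3/4} \tag{11}$$
with an absolute constant $\beta$, for all $r\ge0$ and $T\ge0$. In particular $E_c$ is finite even at the magnetic critical point.

### C. The equilibrium state

Call $\mathbf S$ *ordered* if $s\ge0$ and $c$ is nondecreasing. For $\omega>0$ we can then write $c=\cos\theta$ and $s=\sin\theta$, with $\theta\in[0,\pi/2]$ nonincreasing.

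*For all $r\ge0$ and $T\ge0$, $\mathcal F$ has a minimizer. Every minimizer is ordered, up to a constant phase, and its $P$ is nondecreasing in $|\Omega|$. For $r>0$ it solves Eqs. (1) and (5), and at $T=0$ it has $\mathcal F<0$.*

The ordering is proved in Appendix A. We associate with each $\mathbf S$ an ordered state $\mathbf S^*$ and show that $\mathcal F[\mathbf S^*]<\mathcal F[\mathbf S]$, unless the two differ by a constant phase.

To prove existence, take a minimizing sequence of ordered states. By (11) it has $A\le A_0$ for some $A_0$. Being monotone, it has a pointwise convergent subsequence. For ordered states $u\le\bar u$ pointwise, so (10) gives
$$|P(\Omega)-\Omega|\le g(\Omega),\qquad g\ \text{bounded},\quad g=O(\ln\Omega/\Omega), \tag{12}$$
where $g$ depends only on $A_0$. Dominated convergence shows that $P$ and $B$ converge. By Fatou's lemma, $A$ of the limit is at most the lower limit of $A$. The limit is thus a minimizer.

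Now let $r>0$ and vary $\theta$ by a bounded function $\varphi$ of compact support. The variation of $P$ is $O(1/\Omega)$, while $K$ is bounded and $O(\Omega^{-1/2})$. We may therefore differentiate under the sum:
$$\delta\mathcal F=2\int_0^\infty(\tilde\Sigma s-\Phi c)\,\varphi\,d\omega ,$$
with $\Sigma$ and $\Phi$ defined by (1) and (5). Hence $\tilde\Sigma s=\Phi c$. For $\omega>0$ we have $\Phi\ge0$, and $\Sigma\ge0$ because $c(\omega+\Omega)+c(\omega-\Omega)\ge0$. So $\mathbf S=(\tilde\Sigma,\Phi)/R$, as required. If the state is not normal, then $\Phi>0$ everywhere and $0<\theta<\pi/2$.

At $T=0$, take the ordered trial state with $s=\min(1,\delta/|\omega|)$ for $|\omega|<L$ and $s=0$ otherwise. Use $B\le\langle K_N(P-|\Omega|)\rangle$ and Eq. (4). The term $\langle K_N\,\eta\star\eta\rangle$ is nonnegative, since $\eta$ is odd and $K_N$ is decreasing. With $\ell=\ln(L/\delta)$ and $|\eta|\le s^2$,
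$$\mathcal F\le[1+V(r)]\,\delta^2(1+2\ell)-V(r+2L)\,\delta^2(1+\ell)^2 .$$
This is negative for small $\delta$.

### D. The sign of the feedback

We now show that every ordered state satisfies
$$\boxed{P(\Omega)\le|\Omega| .} \tag{13}$$
Let $h(\theta)=1-\cos\theta$. For $a,b\ge0$ with $a+b\le\pi$,
$$h(a+b)-h(a)-h(b)=4\sin\frac a2\,\sin\frac b2\,\cos\frac{a+b}2\ge0 . \tag{14}$$
Separating pairs of frequencies with equal and opposite signs, we have for $\Omega>0$
$$P(\Omega)=\int_0^\infty h\big(\theta(\omega)-\theta(\omega+\Omega)\big)d\omega+\frac12\int_0^\Omega\Big[2-h\big(\theta(\omega)+\theta(\Omega-\omega)\big)\Big]d\omega .$$
By (14), the first integral is at most $\int_0^\infty[\eta(\omega)-\eta(\omega+\Omega)]d\omega=\int_0^\Omega\eta\,d\omega$. The second term is at most $\Omega-\int_0^\Omega\eta\,d\omega$. Adding them gives (13). The second estimate is strict when $0<\theta<\pi/2$.

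For a superconducting minimizer at $r>0$, therefore, $K>K_N$ at every $\Omega\ne0$, and
$$C\equiv\langle K-K_N\rangle>0 . \tag{15}$$
The sum converges because $K-K_N=O(\Omega^{-5/2}\ln\Omega)$ by (12). The constant $C$ is the high-frequency offset between the superconducting and normal self-energies. HC observed numerically that this offset is positive.

### E. The relation between the electronic and spin parts

Consider a minimizer at $r>0$. HC express both the kinetic energy and the electronic part of $E_c$ through $\sum_\omega(R-R_N)$, where $R_N=|\omega+\Sigma_N|$. The offset $C$ makes this sum diverge. HC discard the offset by passing to real frequencies. We subtract it and define
$$W=2\pi T\sum_\omega(R-R_N-C).$$
Their two expressions then read
$$\delta E_{kin}=N_fW,\qquad E_{c,el}=N_f(A-W)/2 . \tag{16}$$

To evaluate $W$, use $R=\tilde\Sigma c+\Phi s$ and Eq. (1). With primes denoting the argument $\omega'=\omega+\Omega$,
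$$R-R_N-C=-|\omega||\eta|-\big\langle(K-K_N)(1-\sigma\sigma')\big\rangle+\big\langle K(\mathbf S\cdot\mathbf S'-\sigma\sigma')\big\rangle .$$
Summed over $\omega$, the three terms give $-A$, $-2\langle(K-K_N)|\Omega|\rangle$ and $2\langle K(|\Omega|-P)\rangle$. Hence
$$W=-A-2D,\qquad D\equiv\langle KP-K_N|\Omega|\rangle . \tag{17}$$

The exchange of summations needs a comment. The second term has a summand of one sign and converges. In the third,
$$\mathbf S\cdot\mathbf S'-\sigma\sigma'=ss'+\eta\eta'-\eta\sigma'-\sigma\eta' .$$
The first two pieces are bounded by $uu'$ and converge absolutely. In the last two we combine $\omega'$ with $-\omega'$. For $\omega,\omega'>0$ this produces the kernel $K(\omega-\omega')-K(\omega+\omega')\ge0$. Its integral over $\omega'>0$ is $2k(\omega)$, where $k(\omega)=\langle K\,1_{|\Omega|<\omega}\rangle\le V(r)\omega$, and symmetrically for $\omega$. Each piece thus converges to $-2\int_0^\infty k\eta\,d\omega$, in agreement with (4).

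The spin part is the change of the second term of (7). Together with (16) and (17), this gives
$$E_{c,el}=N_f(A+D),\qquad E_{c,spin}=N_f(B-D). \tag{18}$$
Their sum is $N_f\mathcal F$, as it should be.

At $T=0$, replace $\mathbf S(\omega)$ by $\mathbf S(\omega/\tau)$. Then $P(\Omega)\to\tau P(\Omega/\tau)$ and
$$\mathcal F\to\tau^2A+\tau\big\langle U(r+\tau P)-U(r+\tau|\Omega|)\big\rangle .$$
The derivative at $\tau=1$ exists by (6) and (12), and it must vanish. This gives the virial identity
$$2A+B+D=0 . \tag{19}$$
Substituting in (18), we find for every coupling
$$\boxed{E_{c,el}=-E_c,\qquad E_{c,spin}=2E_c .} \tag{20}$$
This is a counterpart of Chester's relation between the condensation energy and the kinetic energy of the ions [13]. It confirms the signs that HC found at strong coupling. It also shows that $E_{c,el}$ never changes sign, and that $E_c$ is not a small remainder of two large terms.

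## IV. The dependence on the coupling

### A. Monotonicity

Fix $T$ and an ordered state. By (13), and because $V$ is decreasing and convex,
$$\frac{\partial\mathcal F}{\partial r}=\big\langle V(r+P)-V(r+|\Omega|)\big\rangle\ge0,\qquad \frac{\partial^2\mathcal F}{\partial r^2}=\big\langle V'(r+P)-V'(r+|\Omega|)\big\rangle\le0 . \tag{21}$$
The set of ordered states does not depend on $r$. So $E_c(r)$ is a minimum of concave nondecreasing functions, and is itself concave and nondecreasing. It is continuous at $r=0$, since $E_c(0)\le E_c(r)\le N_f\mathcal F_r[\mathbf S_0]$, where $\mathbf S_0$ is a minimizer at $r=0$.

If $E_c(r)<0$, its minimizer has $P\not\equiv|\Omega|$, and the first inequality in (21) is strict for this state at every positive mass. Using it as a trial state at $r'<r$ gives $E_c(r')<E_c(r)$. In terms of the coupling,
$$\boxed{\lambda'>\lambda\ \text{ and }\ E_c(\lambda)<0\quad\Longrightarrow\quad|E_c(\lambda')|>|E_c(\lambda)| .} \tag{22}$$
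At $T=0$ this applies to all $\lambda>0$. It also shows that the highest temperature at which $E_c<0$ cannot decrease with $\lambda$, whatever the order of the transition.

A concave function is differentiable outside a countable set. Where the derivative exists, the trial-state comparison gives
$$dE_c/dr=N_fC . \tag{23}$$
The positive offset of the self-energy is thus precisely the rate at which $|E_c|$ grows as $r$ decreases.

Monotonicity in $r$ holds for every weight $\rho$ in (6). The maximum of $|E_c|$ therefore disappears whether one integrates over one or over both components of $\mathbf q$, provided this is done consistently.

### B. The strong coupling limit

We now take $T=0$ and the interaction (5). By (11) and (22), $|E_c|$ increases to a finite limit, which is the value of (9) at $r=0$.

For a lower bound on this limit, take $c=\tanh(\omega/\tau)$ and $s=\operatorname{sech}(\omega/\tau)$. Then
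$$A=\pi^2\tau^2/12,\qquad P=\Omega\tanh(\Omega/2\tau),\qquad B=-b\,\bar\omega^{1/2}\tau^{3/2},$$
where $b=\int_0^\infty\sqrt x\,\big[1-\sqrt{\tanh(x/2)}\big]dx$. With $f=(e^x+1)^{-1}$, the bracket is
$$1-\sqrt{1-2f}\ \ge\ f+\tfrac12f^2+\tfrac12f^3=2f+\tfrac54f'+\tfrac14f'' .$$
In terms of the alternating zeta function $\zeta_a(z)=(1-2^{1-z})\zeta(z)$,
$$b\ge\frac{\sqrt\pi}{2}\Big[2\zeta_a(\tfrac32)-\tfrac54\zeta_a(\tfrac12)+\tfrac14\zeta_a(-\tfrac12)\Big]>0.770 ,$$
where the three values are $0.7651$, $0.6049$ and $0.3801$. Minimizing over $\tau$ gives
$$|E_c(\infty)|\ge\frac{27}{256}\,\frac{b^4}{(\pi^2/12)^3}\,N_f\bar\omega^2>0.066\,N_f\bar\omega^2 . \tag{24}$$
For the parameters of HC, $N_f=1\ \mathrm{eV}^{-1}$ and $\bar\omega\ge2500$ K, this exceeds 35 K. They obtained about 15 K near their maximum.

We next find how the limit is approached. Set $\bar\omega=1$. In Appendix B we show that all minimizers with $0<r\le1$ obey
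$$\frac{a_1\Omega^2}{1+\Omega}\le P(\Omega)\le a_2\Omega^2\qquad(\Omega>0),$$
with positive constants independent of $r$. Insert these bounds in
$$C=\frac12\int_0^\infty\Big[(r+P)^{-1/2}-(r+\Omega)^{-1/2}\Big]d\Omega .$$
The region $\Omega>1$ contributes a bounded amount by (12), and so does the second term at $\Omega<1$. The first term at $\Omega<1$ lies between two positive multiples of $\ln(1/r)$ for small $r$. Integrating (23) from $0$ to $r$, we obtain for all sufficiently large $\lambda$
$$b_1\frac{\ln\lambda}{\lambda^2}\le\frac{|E_c(\infty)|-|E_c(\lambda)|}{N_f\bar\omega^2}\le b_2\frac{\ln\lambda}{\lambda^2}, \tag{25}$$
with positive numerical constants $b_1$ and $b_2$.

As a function of $\xi^{-2}$, $|E_c|$ thus reaches its maximum at the magnetic critical point with an infinite slope. The logarithm comes from the feedback, which replaces the damping $|\Omega|$ by a term of order $\Omega^2$.

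## V. Kinetic energy

For the interaction (5), $U(x)=2xV(x)$, and therefore $B=2D+2rC$. Equation (17) becomes $W=-\mathcal F+2rC$. At any temperature, a superconducting minimizer thus has
$$\boxed{\delta E_{kin}=|E_c|+2N_f\,\omega_{sf}\,C=\frac{d}{d\lambda}\big(\lambda|E_c|\big)>|E_c| .} \tag{26}$$
The first equality and the inequality hold at every $\lambda$. The derivative form follows from (23) wherever the derivative exists.

As a check, insert the BCS dependence $|E_c|=N_f\Delta^2/2$ with $\Delta\propto e^{-1/\lambda}$. The leading term of (26) is $N_f\Delta^2/\lambda$, which is the familiar logarithm $N_f\Delta^2\ln(\omega_{sf}/\Delta)$. In the opposite limit, at $T=0$, we have $rC\to0$, and $\delta E_{kin}$ tends to $|E_c(\infty)|$. It stays positive all the way to the critical point.

This sign does not depend on the treatment of the divergence. Keeping the offset, with a large frequency cutoff $\Lambda$, adds $2N_f\Lambda C$, which is also positive. Nor does it depend on the weight of the bosonic term, because (16) involves only the solution of Eqs. (1) and (5). In fact Eqs. (13), (15) and (17) hold for any ordered solution, so $\delta E_{kin}>0$ for any such solution with $\mathcal F<0$. The reduced scattering in the superconducting state never outweighs the cost of particle-hole mixing.

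## VI. Conclusions

We have shown that the condensation energy of the spin-fermion model, including the feedback, is the minimum of the finite functional (9). The minimizer has a monotone $\Delta(\omega)/\omega$, and this forces the polarization operator below its normal state value. As a result, $|E_c|$ grows with the coupling up to the magnetic critical point, and pairing always costs kinetic energy.

The central physical point of HC is confirmed in the exact form (20): the energy gain lies in the spin part, and the electronic part opposes it. Their decrease of $|E_c|$ and their lowering of the kinetic energy at strong coupling are not properties of the equilibrium state of the model. The corresponding trends in underdoped cuprates require further ingredients, such as a pseudogap or a doping dependence of $N_f$ and $\bar\omega$.

Our results are exact for Eqs. (1) and (5). These equations assume a wide band, neglect vertex corrections and the variation of the gap along the Fermi surface, and keep $\xi$ unchanged by pairing. We have not proved that the minimizer is unique or that the transition is continuous. None of our results requires either property.

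## Appendix A – A rearrangement inequality

Given $\mathbf S$, let $s^*$ be the symmetric decreasing rearrangement of $|s|$, and put $c^*=\sigma\sqrt{1-s^{*2}}$. The state $\mathbf S^*$ is ordered, and at $T>0$ it is again a step function. We show that neither $A$ nor $B$ increases. Monotone rearrangement is a known tool for nonlocal interface energies with a fixed kernel [14]. Here the kernel depends on the state, and its level sets must be rearranged as well.

**The term $A$.** For $\omega>0$ we have $1-c\ge1-|c|$, and $1-c^*$ is the decreasing rearrangement of $1-|c|$. The weight $\omega$ is strictly increasing. Hence $A[\mathbf S^*]\le A[\mathbf S]$, with equality only if $c=c^*$.

Write $P=P_c+P_s$ for the contributions of the two components of $\mathbf S$.

**The normal component.** For $-1<\alpha<\alpha'<1$, let $d$ be the measure of the set where $\alpha\le c\le\alpha'$. It is the same for $c^*$, because $c$ is odd. Let $m(\Omega)$ be the measure of those $\omega$ for which $c(\omega)$ and $c(\omega+\Omega)$ lie on opposite sides of $[\alpha,\alpha']$. Then
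$$P_c(\Omega)=\frac12\iint_{\alpha<\alpha'}m(\Omega)\,d\alpha\,d\alpha' .$$
For almost every $\omega_0\in[0,\Omega)$, the sequence $c(\omega_0+j\Omega)$ tends to $\pm1$ as $j\to\pm\infty$, since $\eta$ is integrable. It must either visit $[\alpha,\alpha']$ or jump over it. The starting points of the first kind have measure at most $d$. Thus $m\ge(\Omega-d)_+$, with equality for $c^*$. It follows that $P_c\ge P_c^*$ pointwise, and that $P_c^*$ is nondecreasing in $|\Omega|$.

**The anomalous component.** We have
$$2P_s\ge\|s\|_2^2-|s|\star|s|,\qquad 2P_s^*=\|s\|_2^2-s^*\star s^* .$$
Since $s^*\star s^*$ is symmetric decreasing, $P_s^*$ is nondecreasing in $|\Omega|$, and so is $P^*$.

Let $M$ be a symmetric set of bosonic frequencies of finite measure, containing zero, and let $M^*$ be the centered interval of equal measure. Then
$$\langle1_M\,|s|\star|s|\rangle\le\langle1_{M^*}\,s^*\star s^*\rangle . \tag{A1}$$
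At $T=0$ this is the Riesz inequality.

At $T>0$ it is a classical discrete analogue [15], with the following short proof. Decomposing $|s|$ into level sets, it suffices to count pairs with $x_i-y_k\in M$, for two symmetric sets $x_1<\dots<x_n$ and $y_1<\dots<y_{n'}$ of fermionic frequencies. Divide the pairs into hooks defined by $\min(n-i,n'-k)=j-1$. The $j$th hook has $n+n'+1-2j$ pairs, and their differences are distinct. It therefore contributes at most $\min(|M|,\,n+n'+1-2j)$. When all three sets are centered intervals, the differences on each hook form a centered interval, and every one of these bounds is attained. This proves (A1).

**The term $B$.** Combining the two components gives $\langle1_MP\rangle\ge\langle1_{M^*}P^*\rangle$. Choose $M=\{\Omega:P(\Omega)<t\}$ with $t>0$. This set has finite measure by (10), and
$$\langle(t-P)_+\rangle=\langle1_M(t-P)\rangle\le\langle1_{M^*}(t-P^*)\rangle\le\langle(t-P^*)_+\rangle . \tag{A2}$$
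On the other hand,
$$U(r+P)-U(r+|\Omega|)=\int_0^\infty|V'(r+t)|\,\big[(t-|\Omega|)_+-(t-P)_+\big]dt .$$
For each $\Omega$ the integrand has one sign. The absolute convergence of $B$ therefore allows us to sum over $\Omega$ first, and (A2) gives $B[\mathbf S^*]\le B[\mathbf S]$.

If $\mathcal F[\mathbf S^*]=\mathcal F[\mathbf S]$, then $c=c^*$ and $|s|=s^*$. In that case $P\ge P^*$ pointwise, and equality for all $\Omega$ requires $s$ to have a constant phase. Since $U$ is strictly increasing, the proof is complete.

## Appendix B – The polarization operator at small frequencies

We take $T=0$, $\bar\omega=1$ and $0<r\le1$. By (11), all minimizers have $A\le A_0$ with a common $A_0$. Put $L=2\sqrt{A_0}$. Then $s\le\bar u\le1/\sqrt2\le c$ for $\omega\ge L$.

There are also common constants $\ell,s_0>0$ such that $s\ge s_0$ on $[0,\ell]$. Otherwise a sequence of minimizers would converge pointwise to the normal state. By (12) it would have $B\to0$, contradicting $N_fB\le E_c(r)\le E_c(r=1)<0$.

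**The lower bound.** We have
$$\int_{-L-\Omega}^{L}[c(\omega+\Omega)-c(\omega)]\,d\omega=2\int_L^{L+\Omega}c\,d\omega\ge\sqrt2\,\Omega .$$
The Cauchy–Schwarz inequality gives $P\ge\Omega^2/[2(2L+\Omega)]$.

**The upper bound.** Extend $\theta$ by $\theta(-\omega)=\pi-\theta(\omega)$. Its total variation is $\pi$, so $P$ is Lipschitz. Then $K$ is Lipschitz, bounded and monotone in $|\Omega|$, and its derivative is integrable. By (1), $\Sigma$ and $\Phi$ have bounded continuous derivatives. Since $R\ge\max(|\omega|,\Phi)>0$, the even function $v=-d\theta/d\omega\ge0$ is continuous and vanishes at infinity. It attains its maximum $v_m$ at some $\omega_0\ge0$.

Differentiating $\tilde\Sigma s=\Phi c$ gives
$$Rv=s+\frac12\int K(\omega-\omega')\,\mathbf S\cdot\mathbf S'\,v'\,d\omega' ,$$
where primes again denote the argument $\omega'$. Substitute $R=\omega c+\frac12\int K\,\mathbf S\cdot\mathbf S'\,d\omega'$ and combine $\omega'$ with $-\omega'$. With $K_\pm=K(\omega\pm\omega')$,
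$$\omega cv+\frac12\int_0^\infty\big[(K_--K_+)cc'+(K_-+K_+)ss'\big](v-v')\,d\omega'=s . \tag{B1}$$
At $\omega=\omega_0$ every term on the left is nonnegative.

If $\omega_0\ge L$, the first term gives $v_m\le1/L$. If $\omega_0<L$, keep only the term $K_+ss'$ on $0<\omega'<\ell$. There $K_+\ge V(1+L+\ell)$ by (13), and $\int_0^\ell v\,d\omega\le\pi/2$. Dividing by $s(\omega_0)>0$, we find
$$\tfrac12V(1+L+\ell)\,s_0\,(\ell v_m-\pi/2)\le1 .$$
In both cases $v_m$ is bounded independently of $r$. Finally,
$$P(\Omega)\le\frac{\Omega^2}{4}\int v^2d\omega\le\frac\pi4\,v_m\Omega^2 ,$$
which is the required upper bound.
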